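\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\cgFOC}{\mathsf{cgFOC}}
\newcommand{\Pred}{\mathsf{P}}
\newcommand{\ta}{\bar a}
\newcommand{\tv}{\bar v}
\newcommand{\tw}{\bar w}
\newcommand{\tx}{\bar x}
\newcommand{\ty}{\bar y}
\newcommand{\tz}{\bar z}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Counting on Nowhere Dense Classes\\ with Ordinary Quantifier Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Bergerem and Schweikardt recently showed that, on effectively nowhere dense
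classes, an almost-linear-time preprocessing of a structure $\A$ and a
first-order formula $\phi(\tx,\ty)$ suffices to report in constant time, for
any tuple $\tv$, the number of tuples $\tw$ with $\A\models\phi(\tv,\tw)$.
Their proof builds on a rank-preserving Gaifman normal form for a logic with
distance atoms and on earlier algorithms for first-order testing and counting.
We give a short proof that needs none of these. Its core is an elementary
lemma: once colours are added to a structure, every formula becomes a Boolean
combination of formulae that are local, hold only for tuples of small diameter,
and have no larger quantifier rank in the ordinary sense. To count, we multiply
out this Boolean combination and recurse into the clusters of a neighbourhood
cover. The only results that the proof imports are about graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A first-order ($\FO$) formula $\phi(\tx,\ty)$ can be read as a grouped counting
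query: for each value of $\tx$, it asks how many values of $\ty$ satisfy
$\phi$. This task contains model checking, so it can be expected to be tractable
only on restricted inputs, such as the nowhere dense classes of Ne\v{s}et\v{r}il
and Ossona de Mendez~\cite{NO11}.

On these classes, Grohe, Kreutzer, and Siebertz~\cite{GKS17} solved $\FO$ model
checking in almost-linear time. Grohe and Schweikardt~\cite{GS18} extended this
to counting all solutions of a formula, and Schweikardt, Segoufin, and
Vigny~\cite{SSV22} to testing tuples in constant time and enumerating them with
constant delay. Van Bergerem and Schweikardt~\cite{BS26} then proved the
following common generalisation of counting and testing, in which $G_\A$ is the
Gaifman graph of $\A$.

\begin{theorem}[Counting, {\cite[Theorem~1]{BS26}}]
\label{thm:counting}
For every effectively nowhere dense graph class $\C$, there are a computable
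function $f$ and an algorithm with the following behaviour. Its input is an
$\FO[\sigma]$ formula $\phi(\tx,\ty)$, where the variables in $\tx\ty$ are
pairwise distinct, a $\sigma$-structure $\A$ with $G_\A\in\C$, and a rational
$\epsilon>0$. In time $f(\phi,\sigma,\epsilon)\cdot|A|^{1+\epsilon}$, it builds
a data structure that, for any given $\tv\in A^{|\tx|}$, returns
$|\{\tw\in A^{|\ty|}:\A\models\phi(\tv,\tw)\}|$ in time
$f(\phi,\sigma,\epsilon)$.
\end{theorem}

We give a simpler proof of this theorem. All of the algorithms above localise
the formula, pass to the clusters of a neighbourhood cover, remove a few vertices
from each cluster as dictated by the splitter game, and repeat. The length of
the game depends on the locality radius, which depends on the quantifier rank.
Hence localising must not increase the rank, and this is the main difficulty.
Gaifman's theorem~\cite{Gai82} does increase it, in part because it takes
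quantifiers to say that two elements are close.

The usual remedy is to add distance atoms to the logic and to design a rank
measure around them~\cite{GKS17,GS18,GS26,DT26,BGLS26}. The proof
in~\cite{BS26}, the only proof of Theorem~\ref{thm:counting} that we know of,
follows this route. At the nodes of a precomputed game tree, it applies the
normal form and the Removal Lemma of~\cite{GS26}, and then an
inclusion--exclusion argument over graphs that record which variables are close.
It hands some of the resulting subproblems to the algorithms of~\cite{GS18}
and~\cite{SSV22}.

Our observation is that there is no need to \emph{say} that two elements are
close. It is enough to use formulae that \emph{imply} it. For example,
$\exists y\,(E(x,y)\land\neg E(x',y))$ is equivalent to
\[
\exists y\,E(x,y)\ \land\ \neg\Bigl[\exists y\,\bigl(E(x,y)\land E(x',y)\bigr)
\land\forall y\,\bigl(E(x,y)\to E(x',y)\bigr)\Bigr].
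\]
The formula in square brackets is local, it can hold only if $x$ and $x'$ are
close, and it still has quantifier rank~$1$. We call formulae with the first two
properties \emph{tight}. Our proof has three ingredients.
(1)~On a suitable colouring of the structure, every formula is a Boolean
combination of tight formulae of no larger quantifier rank
(Lemma~\ref{lem:normal}).
(2)~Multiplying out this combination reduces counting to tight formulae
(Lemma~\ref{lem:product}), and for these a query can be answered inside one
cluster.
(3)~As there are no distance atoms, Splitter's vertices can be cut off by a
substitution of atoms (Lemma~\ref{lem:isolation}).

The argument stays within $\FO$ and uses neither a locality theorem nor an
earlier evaluation algorithm. In particular, model checking, testing, and
ungrouped counting come out as special cases. We rely on three facts about
nowhere dense graphs, all of which are also used in~\cite{BS26}.

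Van Bergerem and Schweikardt apply Theorem~\ref{thm:counting} to the
clique-guarded counting logic $\cgFOC$ of~\cite{BLS26}. For completeness, we
include this consequence, with their reduction.

\begin{theorem}[Query Answering and Enumeration, {\cite[Theorem~2]{BS26}}]
\label{thm:cgfoc}
For every effectively nowhere dense graph class $\C$, there are a computable
function $f$ and an algorithm that preprocesses a $\cgFOC[\sigma]$ expression
$\xi(\tx)$, a $\sigma$-structure $\A$ with $G_\A\in\C$, and a rational
$\epsilon>0$ in time $f(\xi,\sigma,\epsilon)\cdot|A|^{1+\epsilon}$. Afterwards,
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item it returns the value of $\xi$ at any given tuple in time
  $f(\xi,\sigma,\epsilon)$, and
\item if $\xi$ is a formula, it lists the satisfying tuples in lexicographic
  order, each once, with delay $f(\xi,\sigma,\epsilon)$.
\end{enumerate}
\end{theorem}

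Several of our ideas come from earlier work. The recursion through covers and
the splitter game is that of~\cite{GKS17}, as are the use of extra colours in
localisation and the encoding of removed vertices by new relations. Writing a
count as a polynomial in counts for connected formulae appears
in~\cite{DSS22,GS18,BS26}. Closest to Lemma~\ref{lem:normal} is the locality
theorem of Dreier and Toru\'nczyk~\cite{DT26}, from which we take the greedy
choice of scattered sets. It is also proved by rewriting formulae, but it uses
distance atoms and a special rank. For model checking, Dreier, M\"ahlmann, and
Siebertz~\cite{DMS23} control the quantifier rank by means of local types. What
we add is the normal form in terms of tight formulae, obtained from the
identity~\eqref{eq:key} below. Our normal form depends on the structure and uses
colours, so it does not conflict with the example in~\cite{GS26,BGLS26} showing
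that Gaifman's normal form cannot preserve quantifier rank.

Section~\ref{sec:prelims} fixes notation and states the facts on nowhere dense
graphs. Section~\ref{sec:counting} states the three lemmas and derives
Theorem~\ref{thm:counting}, and Section~\ref{sec:cgfoc} treats $\cgFOC$. The
lemmas are proved in Sections~\ref{sec:normal} and~\ref{sec:tools}, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelims}

We write $[m]$ for $\{1,\dots,m\}$. Algorithms run on a random-access machine
with uniform cost, as in~\cite{BS26}.

\paragraph*{Graphs and Structures.}
Graphs are finite, simple, and undirected. The set $N_r^G(\ta)$ consists of the
vertices at distance at most $r$ in $G$ from some entry of $\ta$. Signatures are
finite and relational, and arity $0$ is allowed. A structure $\A$ has a finite
non-empty universe $A$, which algorithms identify with $[|A|]$. Its size
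$\|\A\|$ is $|A|$ plus the total length of the tuples in its relations. Induced
subgraphs and substructures are written $G[K]$ and $\A[K]$.

In the \emph{Gaifman graph} $G_\A$, two distinct elements are adjacent if they
occur together in a tuple of some relation. A \emph{graph for $\A$} is a graph
$G$ with vertex set $A$ that contains all edges of $G_\A$. In this case, $G[K]$
is a graph for $\A[K]$. A \emph{colouring} of $\A$ is an expansion of $\A$ by
unary relations, called \emph{colours}.

\paragraph*{First-Order Logic.}
Formulae are built from atoms with $\neg$, $\lor$, and $\exists$, and we use the
usual abbreviations. The truth values count as Boolean combinations of no
formulae. The \emph{quantifier rank} is the nesting depth of quantifiers. For a
formula $\phi(\tx,\ty)$, let
$\phi(\A,\tv):=\{\tw\in A^{|\ty|}:\A\models\phi(\tv,\tw)\}$. A \emph{counter}
for $\phi(\tx,\ty)$ on $\A$ is a data structure that returns $|\phi(\A,\tv)|$ on
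query $\tv$. If $\ty$ is empty, a counter tests whether $\A\models\phi(\tv)$.

\paragraph*{Nowhere Dense Classes.}
In a round of the \emph{splitter game of radius $r$}, Connector picks a subgraph
$H$ of the current graph and a vertex $c$ of $H$. Splitter picks a set
$W\subseteq N_r^H(c)$, and the current graph becomes $H[N_r^H(c)\setminus W]$.
Splitter wins once the current graph is empty. A class $\C$ is \emph{effectively
nowhere dense} if, on its graphs, Splitter can win while picking a total number
of vertices that is bounded by a computable function of $r$. It makes no
difference to this notion whether Connector is allowed proper
subgraphs~\cite{GKS17,GS26}, and we may assume that $\C$ is closed under
subgraphs. Fix such a class $\C$. We use the following three facts.

\begin{theorem}[{\cite[Theorem~4.2 and Remark~4.3]{GKS17}}, in the form of
{\cite[Lemma~9.2 and Remark~9.3]{GS26}}]
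\label{thm:splitter}
There are computable functions $\lambda,t$ such that, on every $G\in\C$,
Splitter has a strategy that wins the game of radius $r$ within $t(r)$ rounds
and picks at most $\lambda(r)$ vertices. Her answer in round $i$, together with
an update of the data she keeps between rounds, can be computed in time
$O(|V(H)|+|E(H)|+ri)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~6.2]{GKS17}}]
\label{thm:cover}
There is a computable function $g$ such that, given $r$, a rational $\delta>0$,
and $G\in\C$ with $m$ vertices, one can compute in time
$g(r,\delta)\cdot m^{1+\delta}$ a family of vertex sets, called \emph{clusters},
with the following properties. Every ball $N_r^G(v)$ is contained in a cluster,
every cluster induces a connected subgraph of radius at most $2r$, and no vertex
lies in more than $g(r,\delta)\cdot m^\delta$ clusters.
\end{theorem}

We call this family an \emph{$r$-cover}. In~\cite{GKS17}, $m$ is assumed to
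exceed a computable threshold. Below it, the balls themselves serve as clusters.

\begin{lemma}[{\cite[Lemma~10]{BLS26}}]
\label{lem:size}
There is a computable function $g$ such that, for all $a$ and all rational
$\delta>0$, every $G\in\C$ with $m$ vertices has at most
$g(a,\delta)\cdot m^{1+\delta}$ cliques of size at most $a$.
\end{lemma}

The entries of a tuple in a relation form a clique. Hence, if $G\in\C$ is a
graph for a $\sigma$-structure $\A$, then $\|\A\|+|E(G)|$ is at most
$|A|^{1+\delta}$ times a factor computable from $\sigma$ and $\delta$.

\section{First-Order Counting on Nowhere Dense Classes}
\label{sec:counting}

We begin with the central notion and the three lemmas, which hold for arbitrary
structures.

\begin{definition}
Let $G$ be a graph for $\A$. A formula $\gamma$ with at least one free variable
is \emph{$r$-tight in $(\A,G)$} if the following holds for every $K\subseteq A$
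and every assignment $\ta$ of elements of $K$ to the free variables of $\gamma$.
\begin{enumerate}[label=(T\arabic*),nosep,leftmargin=*]
\item If $\A[K]\models\gamma(\ta)$, then any two entries of $\ta$ have distance
  at most $r$ in $G$.
\item If $N_r^G(\ta)\subseteq K$, then
  $\A[K]\models\gamma(\ta)\iff\A\models\gamma(\ta)$.
\end{enumerate}
\end{definition}

Every atom that contains a variable is $1$-tight. A formula remains tight if we
increase $r$ or add colours to $\A$.

\begin{lemma}[Normal Form]
\label{lem:normal}
Let $G$ be a graph for $\A$, and let $\phi$ have quantifier rank $q$. There are
a colouring $\A'$ of $\A$ and a formula $\phi'$, equivalent to $\phi$ on $\A'$,
that is a Boolean combination of formulae that are $6^q$-tight in $(\A',G)$,
have quantifier rank at most $q$, and have their free variables among those of
$\phi$.

For a computable function $g$, one can compute $\A'$ and $\phi'$ in time
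$g(\phi)\cdot(\|\A\|+|E(G)|)$ with at most $g(\phi)$ calls to a subroutine. Each
call asks for the set defined by a formula with one free variable that has
quantifier rank at most $q$ and is $6^q$-tight with respect to $G$ and the
colouring built so far. The number of new colours and the lengths of all these
formulae are at most $g(\phi)$.
\end{lemma}

\begin{lemma}[Multiplying Out]
\label{lem:product}
Let $\phi'(\tx,\ty)$ with $|\tx\ty|\le k$ be given as a Boolean combination of
formulae of quantifier rank at most $q$ that are $r$-tight in $(\A,G)$. From
$\phi'(\tx,\ty)$, one can compute an integer polynomial $P$ and formulae
$\gamma_1(\tx_1,\ty_1),\dots,\gamma_s(\tx_s,\ty_s)$ of quantifier rank at most
$q$ that are $kr$-tight in $(\A,G)$ such that, for all $\tv\in A^{|\tx|}$,
\[
|\phi'(\A,\tv)|=P\bigl(|\gamma_1(\A,\tv_1)|,\dots,|\gamma_s(\A,\tv_s)|\bigr).
\]
Here, $\tx_j$ and $\ty_j$ are the subtuples of $\tx$ and $\ty$ formed by the
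free variables of $\gamma_j$, and $\tv_j$ is the subtuple of $\tv$ that
corresponds to $\tx_j$.
\end{lemma}

For $W\subseteq V(G)$, let $G^W$ be the graph $G$ without the edges incident to
$W$. The vertices of $W$ are kept, so that counts need no correction.

\begin{lemma}[Isolation]
\label{lem:isolation}
Let $G$ be a graph for a $\sigma$-structure $\A$, let $W\subseteq A$, and let
$\phi\in\FO[\sigma]$. There are a structure $\A^W$ with universe $A$ and a
formula $\phi^W$ with the same free variables and quantifier rank as $\phi$ such
that $G^W$ is a graph for $\A^W$ and
$\A\models\phi(\ta)\iff\A^W\models\phi^W(\ta)$ for all $\ta$. The new signature
and $\phi^W$ are computable from $\sigma$, $\phi$, and $|W|$. The structure
$\A^W$ is computable in time $\|\A\|$ times a computable function of $\sigma$
and $|W|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Denote the input by $\phi_0$, $\sigma_0$, $\A_0$, $\epsilon$, and let
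$n:=|A_0|$. Let $q$ be the quantifier rank of $\phi_0$, let $k\ge1$ bound the
number of its query and counting variables together, and set
\[
\rho:=k\cdot6^q,\qquad t:=t(8\rho),\qquad
\delta:=1/\lceil(t+2)/\epsilon\rceil .
\]
We play the splitter game of radius $8\rho$ on $G_{\A_0}$, with Splitter
following Theorem~\ref{thm:splitter}.

An \emph{instance of depth $i$} consists of a structure $\A$, a graph
$G\subseteq G_{\A_0}$ for $\A$, and a formula $\phi(\tx,\ty)$ of quantifier rank
at most $q$ with $|\tx\ty|\le k$. We require that $G$ is the current graph after
$i$ rounds of a play, possibly with additional isolated vertices. The input is
an instance of depth~$0$, and no instance has depth greater than $t$. We build a
counter for $\phi$ on $\A$ by the following two procedures.

\medskip\noindent\emph{Procedure 1: $\phi$ is $\rho$-tight in $(\A,G)$, with
free variables exactly $\tx\ty$.}
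If $\tx$ is empty, then $\ty$ is not. We then treat $y_1$ as a query variable,
build a counter as below, and store the sum of its answers over all elements of
$A$. So assume that $\tx$ is non-empty.

Compute a $2\rho$-cover of $G$ and, for every $v\in A$, a cluster
$K(v)\supseteq N_{2\rho}^G(v)$. Consider a query $\tv$, and let $K:=K(v_1)$.
Suppose that $\tv\tw$ satisfies $\phi$ in $\A$ or in $\A[K]$. By (T1), its
entries lie in $N_\rho^G(v_1)$, so $N_\rho^G(\tv\tw)\subseteq K$. By (T2), it
then satisfies $\phi$ in both structures. Therefore,
\[
\phi(\A,\tv)=
\begin{cases}
\phi(\A[K],\tv)&\text{if all entries of $\tv$ lie in $K$,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
It thus suffices to build a counter for $\phi$ on $\A[K]$ for every cluster $K$.

If $|K|=1$, we evaluate $\phi$ directly. Otherwise, the connected graph
$H:=G[K]$ contains no isolated vertex of $G$, so it is a subgraph of the current
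graph. Let Connector pick $H$ and any of its vertices, and let $W$ be Splitter's
answer. Since $H$ has diameter at most $8\rho$, the new current graph is
$H[K\setminus W]$, and $H^W$ is this graph with additional isolated vertices.
By Lemma~\ref{lem:isolation}, $(\A[K]^W,H^W,\phi^W)$ is an instance of depth
$i+1$, and a counter for it is a counter for $\phi$ on $\A[K]$. We build it with
Procedure~2.

\medskip\noindent\emph{Procedure 2: $\phi$ is arbitrary.}
Apply Lemma~\ref{lem:normal}. To answer a subroutine call, build a counter with
Procedure~1, taking $\ty$ empty, and query it on every element. Then apply
Lemma~\ref{lem:product} to $\phi'$ with $r=6^q$. The resulting formulae
$\gamma_j$ are $\rho$-tight in $(\A',G)$, so Procedure~1 provides counters for
them. A query for $\phi$ is answered by querying these counters and evaluating
$P$.

\medskip\noindent\emph{Running time.}
Procedure~2 calls only Procedure~1, at the same depth, and Procedure~1 calls
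only Procedure~2, at the next depth. So the recursion terminates. Let the
$O$-notation hide factors computable from $\phi_0$, $\sigma_0$, and $\epsilon$.
There are at most $t+1$ depths, and at each of them, formulae and signatures
grow by a computably bounded amount. Hence they all have size $O(1)$, and each
run of Procedure~2 makes $O(1)$ calls to Procedure~1.

Consider an instance with universe $[m]$, where $m\le n$. By
Lemma~\ref{lem:size}, $\A$ and $G$ have size $O(m^{1+\delta})$. By
Theorem~\ref{thm:cover}, the cover is computed in time $O(m^{1+\delta})$, and
the clusters have total size $O(m^{1+\delta})$. The rest of Procedure~1 is
implemented as follows.
\begin{itemize}
\item For every cluster $K$, we number the elements of $K$ and store the numbers
  in a trie of arrays (cf.~\cite{TY79,SSV22}). Its keys are the elements of
  $[m]$, written with $1/\delta$ digits in base $\lceil m^\delta\rceil$; the
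  digits are tabulated once. An insertion takes time $O(m^\delta)$. Testing
  $v\in K$ and finding the number of $v$ take time $O(1)$.
\item We obtain all $\A[K]$ and $G[K]$ in time $O(m^{1+2\delta})$ by testing
  each tuple and each edge against the $O(m^\delta)$ clusters that contain its
  first entry. Nullary relations are copied.
\item For $v\in K$, we have $N_{2\rho}^G(v)\subseteq K$ if and only if $v$ has
  distance at least $2\rho$ in $G[K]$ from all vertices whose degree in $G[K]$
  is smaller than in $G$. So one breadth-first search per cluster yields the map
  $v\mapsto K(v)$.
\item Splitter's answer and the isolation take time linear in the size of
  $\A[K]$ and $G[K]$. Elements remember their names in $A_0$ for this purpose.
  As in~\cite{BS26}, we undo the changes to Splitter's data when a recursive
  call returns.
\end{itemize}

A query causes $O(1)$ lookups, $O(1)$ arithmetic operations, and $O(1)$ queries
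at the next depth, so it takes time $O(1)$ in total. This also applies to the
$O(m)$ queries asked while the instance is preprocessed. Thus, apart from its
recursive calls to the next depth, the instance costs time
$O(m\cdot n^{2\delta})$, and the universes of these calls have total size
$O(m\cdot n^\delta)$. By induction, the universes at depth $i$ have total size
$O(n^{1+i\delta})$. The whole preprocessing therefore takes time
$O(n^{1+(t+2)\delta})\subseteq O(n^{1+\epsilon})$.
\end{proof}

\section{Query Answering and Enumeration for cgFOC}
\label{sec:cgfoc}

The logic $\cgFOC$~\cite{BLS26} has formulae and counting terms, together called
\emph{expressions}. Counting terms are built with $+$ and $\cdot$ from integers
and from terms $\#\ty.\psi$, whose value is the number of assignments to $\ty$
that satisfy the formula $\psi$. Formulae are built by the rules of $\FO$ and
one more rule, which forms
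$\bigwedge_iR_i(\tz_i)\land\Pred(t_1,\dots,t_m)$. Here, $\Pred$ is a predicate
on the integers, decided by an oracle in constant time, and the $t_j$ are
counting terms. Any two distinct free variables of $\Pred(t_1,\dots,t_m)$ must
occur together in one of the \emph{guards} $R_i(\tz_i)$.

As in~\cite{BS26}, part~(b) of Theorem~\ref{thm:cgfoc} uses the result
of~\cite[Section~2]{SSV22} that part~(b) holds for $\FO$ formulae. (A flawed
locality theorem used there is repaired in~\cite{GS26}.) We need this result
nowhere else.

\begin{proof}[Proof of Theorem~\ref{thm:cgfoc}, following~\cite{BS26}]
Take an innermost occurrence $\Pred(t_1,\dots,t_m)$ of a predicate in $\xi$, and
let $\tz$ list its free variables. Each $t_j$ is a polynomial in terms
$\#\ty.\psi$ with $\psi\in\FO$. By Theorem~\ref{thm:counting}, we can evaluate
it in constant time after preprocessing. Let $R$ be the set of tuples that
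satisfy $\Pred(t_1,\dots,t_m)$ and whose entries form a clique in $G_\A$. Adding
$R$ to $\A$ leaves the Gaifman graph unchanged. Because of the guards, replacing
$\Pred(t_1,\dots,t_m)$ by $R(\tz)$ does not change the value of $\xi$.

To compute $R$, let $n:=|A|$ and $\delta:=\epsilon/(|\tz|+1)$. By
Lemma~\ref{lem:size}, every subgraph of $G_\A$ has a vertex of degree
$O(n^\delta)$. Repeatedly deleting a vertex of minimum degree thus gives an
order in which every vertex has $O(n^\delta)$ later neighbours. A clique
consists of its first vertex and some later neighbours of that vertex. This
leaves $O(n^{1+\epsilon})$ candidates for $R$, and Theorem~\ref{thm:counting}
lets us check each in constant time.

After all predicates have been eliminated in this way, $\xi$ is an $\FO$ formula
or a polynomial in terms $\#\ty.\psi$ with $\psi\in\FO$. Now (a) follows from
Theorem~\ref{thm:counting}, and (b) follows from~\cite{SSV22}.
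\end{proof}

\section{Proof of Lemma~\ref{lem:normal}}
\label{sec:normal}

All distances and neighbourhoods refer to $G$, and we keep writing $\A$ for the
structure as colours are added. We use induction on $\phi$. A nullary atom is
replaced by its truth value, and every other atom is $1$-tight. Negation and
disjunction are immediate.

Let $\phi=\exists y\,\psi$ and $r:=6^{q-1}$. By induction, we may assume that
$\psi$ is a Boolean combination of $r$-tight formulae of quantifier rank at most
$q-1$. Put this combination into disjunctive normal form, distribute $\exists y$
over the disjunction, and move out the literals in which $y$ is not free. In
each disjunct, the literals whose only free variable is $y$ jointly define a set
$Y$, where $Y=A$ if there are none. We compute $Y$ with the subroutine and add
it as a colour. It remains to treat formulae
\[
\theta=\exists y\,\bigl(Y(y)\land\alpha_1\land\dots\land\alpha_p
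\land\neg\beta_1\land\dots\land\neg\beta_m\bigr),
\]
where every $\alpha_j$ and every $\beta_i$ is $r$-tight, has quantifier rank at
most $q-1$, and has $y$ and at least one further variable free.

\paragraph*{Confining the quantifier.}
We first reduce to the case that
\begin{equation}
\label{eq:confined}
p\ge1,\quad\text{or $Y$ is non-empty and its elements have pairwise distance at
most $4r$.}
\end{equation}
Suppose that $p=0$. Greedily pick $c_1,c_2,\ldots\in Y$, each at distance
greater than $2r$ from the earlier ones, until $m+1$ elements have been picked
or no further choice exists. This takes at most $m+1$ breadth-first searches.

Assume that we get $m+1$ elements, and fix values for the variables other than
$y$. By (T1), the values of $y$ that satisfy $\beta_i$ lie in a single ball of
radius $r$, so $\beta_i$ holds for at most one $c_j$. Hence some $c_j$ satisfies
no $\beta_i$, and we can replace $\theta$ by \emph{true}.

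Otherwise, $Y$ is the union of the at most $m$ sets $Y\cap N_{2r}(c_j)$, which
we add as colours. Then $\theta$ is equivalent to the disjunction of the
formulae obtained by putting one of these colours in place of $Y$. Each of them
satisfies~\eqref{eq:confined}.

\paragraph*{Rewriting.}
Assume~\eqref{eq:confined}, and let
$\alpha:=Y(y)\land\alpha_1\land\dots\land\alpha_p$. For every non-empty
$I\subseteq[m]$, let
\[
\gamma_I:=\bigwedge_{i\in I}\exists y\,(\alpha\land\beta_i)\ \land\
\forall y\,\Bigl(\alpha\to\bigvee_{i\in I}\beta_i\Bigr).
\]
Then
\begin{equation}
\label{eq:key}
\theta\quad\equiv\quad\exists y\,\alpha\ \land
\bigwedge_{\emptyset\ne I\subseteq[m]}\neg\gamma_I .
\end{equation}
Indeed, $\theta$ implies $\exists y\,\alpha$ and contradicts every $\gamma_I$.
Conversely, suppose that $\exists y\,\alpha$ holds and $\theta$ fails. Then
every $y$ that satisfies $\alpha$ satisfies some $\beta_i$. So the set $I$ of
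all $i$ for which $\exists y\,(\alpha\land\beta_i)$ holds is non-empty, and
$\gamma_I$ holds.

If $p=0$, then $\exists y\,\alpha$ is true by~\eqref{eq:confined}, and we drop
it. All remaining formulae in~\eqref{eq:key} have quantifier rank at most $q$.
They have at least one free variable, and all of their free variables are free
in $\theta$.

\paragraph*{Tightness.}
Let $\gamma$ be one of the $\gamma_I$ or, if $p\ge1$, the formula
$\exists y\,\alpha$. We show that $\gamma$ is $6r$-tight. Fix an assignment
$\ta$ to its free variables. For a set $K\subseteq A$ that contains the entries
of $\ta$, call $b\in K$ a \emph{$K$-witness} if $\A[K]\models\alpha(\ta,b)$. We
make two observations.
\begin{enumerate}[label=(\roman*)]
\item \emph{Any two witnesses, even for different sets $K$, have distance at
  most $4r$.} If $p=0$, this is~\eqref{eq:confined}. If $p\ge1$, fix a free
  variable $x\ne y$ of $\alpha_1$. By (T1) for $\alpha_1$, both witnesses are
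  within distance $r$ of the value of $x$.
\item \emph{If $\A[K]\models\gamma(\ta)$, then every entry of $\ta$ is within
  distance $r$ of a $K$-witness.} The corresponding variable is free in some
  $\alpha_j$ or in some $\beta_i$ with $i\in I$. As $\gamma$ holds, this formula
  is satisfied in $\A[K]$ with a $K$-witness as the value of $y$, and (T1)
  applies to it.
\end{enumerate}
Together, they give (T1) for $\gamma$ with the bound $r+4r+r=6r$.

For (T2), let $N_{6r}(\ta)\subseteq K$, and suppose that $\gamma(\ta)$ holds in
at least one of $\A[K]$ and $\A=\A[A]$. By (ii), some witness lies in
$N_r(\ta)$. By (i), all $K$-witnesses and all $A$-witnesses then lie in
$N_{5r}(\ta)$. For $b\in N_{5r}(\ta)$, we have $N_r(\ta b)\subseteq K$. So by
(T2), each of the formulae $Y(y)$, $\alpha_j$, and $\beta_i$ that occur in
$\gamma$ has the same truth value at $\ta b$ in $\A[K]$ and in $\A$. Hence the
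two structures have the same witnesses, and each witness satisfies the same
$\beta_i$, $i\in I$, in both. This information determines the truth value of
$\gamma(\ta)$, so $\gamma(\ta)$ holds in both structures.

As $6r=6^q$, the induction is complete. In each step, the lengths of the
formulae and the numbers of colours, searches, and subroutine calls are
computably bounded in the size of the Boolean combination obtained for $\psi$.
This gives the function~$g$.
\qed

\section{Proof of Lemmas~\ref{lem:product} and~\ref{lem:isolation}}
\label{sec:tools}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Identify formulae with their truth values in $\{0,1\}$, so that $\neg\psi$ is
$1-\psi$ and conjunction is multiplication. Multiplying out turns $\phi'$ into
an integer linear combination of conjunctions of $r$-tight formulae. Since
counting is linear, it suffices to treat one such conjunction. Add the conjunct
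$z=z$ for every variable $z$ of $\tx\ty$.

Join two variables by an edge if they are free in a common conjunct. For each
connected component, let $\gamma_j$ be the conjunction of the conjuncts whose
free variables lie in it. The components partition the variables of $\tx\ty$, so
the number of tuples $\tw$ for which $\tv\tw$ satisfies the whole conjunction is
$\prod_j|\gamma_j(\A,\tv_j)|$. Any two variables of a component are joined by a
path with fewer than $k$ edges. Thus $\gamma_j$ satisfies (T1) with the bound
$kr$, and it inherits (T2) from its conjuncts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isolation}]
Let $W=\{w_1,\dots,w_s\}$. The structure $\A^W$ has the colours
$P_0:=A\setminus W$ and $P_j:=\{w_j\}$ for $j\in[s]$. For $R\in\sigma$ of arity
$a$ and $\pi\in\{0,\dots,s\}^a$, write $\bar u_\pi$ for the subtuple of an
$a$-tuple $\bar u$ at the positions $i$ with $\pi_i=0$. We give $\A^W$ the
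relation
\[
R_\pi:=\{\bar u_\pi:\bar u\in R^\A\cap(P_{\pi_1}\times\dots\times P_{\pi_a})\},
\]
and it has no further relations. The tuples in $R_\pi$ avoid $W$ and are
subtuples of tuples in $R^\A$, so $G^W$ is a graph for $\A^W$. One pass over
$\A$ computes all these relations.

Obtain $\phi^W$ from $\phi$ by replacing every atom $R(\tz)$ with
\[
\bigvee_{\pi}\Bigl(R_\pi(\tz_\pi)\land\bigwedge_{i\in[a]}P_{\pi_i}(z_i)\Bigr).
\]
Under any assignment, exactly one $\pi$ satisfies the colour conditions, and
this $\pi$ determines the values of the dropped positions. So the new formula
holds in $\A^W$ exactly when $R(\tz)$ holds in $\A$. The replacement is
quantifier-free and the universe is unchanged, which proves the lemma.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived constant-time grouped counting on effectively nowhere dense
classes from neighbourhood covers, Splitter's strategy, and a bound on the
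number of cliques. The logical part of the proof is a single induction showing
that, up to colours, tight formulae generate all of $\FO$ without an increase in
quantifier rank.

Enumeration is the one result here that still depends on the earlier machinery,
and we leave open whether tight formulae also shorten its proof. Moreover,
Lemma~\ref{lem:normal} does not assume sparsity. It may therefore be useful for
counting on dense classes, such as the monadically dependent ones, where model
checking has recently been shown to be fixed-parameter tractable~\cite{DMT26}.

\end{document}
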